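# Characterizing the space complexity of set agreement from swap

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $k$-set agreement, $n$ processes must decide on at most $k$ of their input values. Ovens showed that an obstruction-free solution from swap objects needs at least $\lceil n/k\rceil-1$ objects, and that $n-k$ objects suffice. We close this gap with an algorithm that uses exactly $\lceil n/k\rceil-1$ swap objects. The algorithm is anonymous, and a process running alone decides within $O(nk)$ steps. It also solves repeated set agreement, for which $n-k+1$ registers are known to be necessary. From it we obtain the exact number of swap objects needed for every colorless task in which equal inputs force the output. Finally, we show that $\Omega(\sqrt{n/k})$ objects are needed even when arbitrary historyless objects are allowed.

## 1 Introduction

Obstruction-free consensus is solvable from very weak shared objects, for any number of processes. One can therefore compare types of objects by asking how many of them a solution needs [10]. For consensus the answer is known in two basic cases: $n$ registers [11], or $n-1$ swap objects [15]. A swap object has a single operation, which stores a value and returns the previous one.

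The natural next question is how much space is saved when the processes may decide on $k$ values instead of one [8]. For registers and for swap objects alike, the known lower bounds are about $n/k$ and the known algorithms use about $n-k$ objects. For swap objects, the bounds $\lceil n/k\rceil-1$ and $n-k$ of Ovens [15] differ whenever $2\le k\le n-2$. For $k=n/2$ they leave every answer between $1$ and $n/2$ open.

In this work we show that the lower bound is the exact answer, for all $n$ and $k$. In particular, one swap object suffices for $\lceil n/2\rceil$-set agreement.

The reason is that a swap neither copies nor destroys information. Suppose that each of $m$ objects and each of $n$ processes holds one record, which we call a *token*, and that a swap exchanges two tokens. A process running alone can reach $m+1$ of the $n+m$ tokens. So we may regard tokens as the servers of a threshold algorithm, with quorums of size $m+1$. There are no $k+1$ pairwise disjoint quorums precisely when $n\le k(m+1)$. We give a rule under which $k+1$ different decisions would produce $k+1$ pairwise disjoint quorums.

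It is then natural to ask whether an additional read operation could reduce the space to a constant. Swap objects with reads, like registers, are *historyless*. For historyless objects and $k>1$, the lower bound recorded in [15, Table 1] is one object. We prove that $\Omega(\sqrt{n/k})$ are needed.

#### Related work

Fich, Herlihy and Shavit [12] proved that consensus needs $\Omega(\sqrt n)$ historyless objects. For registers, Zhu [18] raised this to $n-1$, and Ellen, Gelashvili and Zhu [11] to $n$. The latter paper also shows that $k$-set agreement needs $\lceil n/k\rceil$ registers. The best algorithms use $n-k+1$ registers [6]. Delporte-Gallet, Fauconnier, Kuznetsov and Ruppert [9] proved that $n-k+1$ registers are necessary for the repeated version of the problem.

The closest work is that of Ovens [15]. His algorithm, which uses process identifiers, follows the racing counters of [2, 10]. His proof already uses the fact that a process that overwrites a value also learns it. His lower bound is the one we match, and Section 8 adapts its overwriting argument to other tasks.

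Agreement through quorums goes back to Paxos [14]. Quorum systems without $k+1$ pairwise disjoint members were studied by Bonnet and Raynal [4]. Bouzid and Travers [7], building on Raynal and Travers [16], solved $k$-set agreement in message passing from such quorums and an eventual leader. We take two ideas from them: values advance through a sequence of positions, and the agreement proof extracts disjoint quorums one at a time. In their algorithm the number of positions is exponential in the round number. We use nested blocks of positions, which gives a polynomial bound on solo runs and needs no identifiers.

Our lower bound for historyless objects combines three known ideas. We keep many processes poised at the same object, as in [12]. We reduce from wait-free set agreement by a simulation that inserts steps into the past, as in [11]. We allocate processes by the rank rule from renaming [3].

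#### Organization of the paper

Section 2 introduces the model. The next three sections state the results for set agreement from swap objects, for other tasks, and for historyless objects. Section 6 gives examples. Sections 7 to 9 contain the proofs.

## 2 Shared objects and the set agreement problem

A system has $n$ asynchronous processes and $m$ shared objects. The objects have fixed initial values, and there is no bound on the size of the values they hold.

#### Objects and executions

A *swap object* has one operation, $\mathtt{swap}(w)$, which atomically stores $w$ and returns the previous value. It has no read operation. An object is *historyless* if each of its operations is either *trivial*, meaning that it never changes the value, or sets the value to one that depends only on the operation and its arguments. Registers, swap objects, and swap objects with reads are historyless.

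The state of a process determines the operation that it is *poised* to apply. A *step* consists of this operation and some local computation, possibly nondeterministic. A *configuration* gives the states of the processes and the values of the objects. A *solo run* is a sequence of steps of a single process.

An algorithm is *solo-terminating* if, from every reachable configuration, every undecided process has a finite solo run in which it decides. It is *obstruction-free* if it is also deterministic. It is *anonymous* if all processes run the same code and have no identifiers. Our algorithms are obstruction-free and anonymous. Our lower bounds hold for all solo-terminating algorithms, and hence also for randomized wait-free ones.

#### Set agreement

**Definition 1.** Let $n>k\ge1$. In *$k$-set agreement* every process has an input from a set containing $\{0,\dots,k\}$. Every execution must satisfy two properties.

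- *Validity:* every decided value is an input.
- *Agreement:* at most $k$ different values are decided.

In *repeated* $k$-set agreement a process proposes values one after another, and its $h$-th proposal belongs to instance $h$. Validity and agreement are required in each instance. A process running alone must complete its current proposal.

We use two classical results, both only in Section 9.

**Fact 1** ([1]). Registers give a wait-free implementation of a snapshot object. In this object every process can update its own component and atomically scan all components.

**Fact 2** ([5, 13, 17]). There is no deterministic wait-free algorithm from registers in which $k+1$ processes, with inputs in $\{0,\dots,k\}$, output at most $k$ different values, each of them the input of a process that takes a step.

## 3 A tight bound for swap objects

Fix $k\ge 1$ and $m\ge1$. In our algorithm values race through an ordered set of positions. A value that has been alone for a while may make a long jump, and a value that reaches the end is decided.

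**Definition 2.** A *position* is a vector $x=(x_k,\dots,x_0)\in\mathbb N^{k+1}$. Positions are ordered lexicographically, with $x_k$ most significant. We write $\mathbf 0$ for the least position, and add an element $-\infty$ below all positions and an element $\top$ above them. The *jump of order $j$* from $x$ leads to
$$x\oplus j=(x_k,\dots,x_{j+1},\,x_j+1,\,0,\dots,0)\quad\text{for } 0\le j\le k,\qquad x\oplus(k+1)=\top .$$

Observe that $x<x\oplus0<x\oplus1<\dots<x\oplus(k+1)$.

**Definition 3.** For $0\le j\le k+1$, the *$j$-block* of $x$ is the set of positions that agree with $x$ on all coordinates of index at least $j$. For a $j$-block $B$, we write $\mathit{first}(B)$ for its least element. We write $\mathit{next}(B)$ for $x\oplus j$, which is the same for all $x\in B$.

A $0$-block is a single position, and the only $(k+1)$-block contains all positions. For $j\ge1$, a $j$-block $B$ is the union of consecutive $(j-1)$-blocks $B_0,B_1,\dots$, where $B_t=\{x\in B: x_{j-1}=t\}$.

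**Definition 4.** Let $x$ be a position, and let $z$ be a position or $-\infty$. The pair $(x,z)$ always *permits* order $1$. It permits an order $j$ with $2\le j\le k+1$ if
$$x_{j-1}\ge1\qquad\text{and}\qquad z<(x_k,\dots,x_j,\;x_{j-1}-1,\;0,\dots,0).$$

In other words, let $B$ be the $j$-block of $x$, and let $x\in B_t$. The condition says that $t\ge1$ and $z<\mathit{first}(B_{t-1})$. In the algorithm, $z$ will be the latest position at which some token of a quorum carried a competing value. So a value may leave $B$ once a quorum has seen no competitor throughout one of the sub-blocks of $B$.

A *token* has three fields $(\mathit{pos},\mathit{val},\mathit{old})$. The *blank* token is $(-\infty,\bot,-\infty)$, where $\bot$ is not an input. The swap objects $O_1,\dots,O_m$ initially hold blank tokens. Every process starts with a blank token in its variable $T$, and with $i=1$.

**Algorithm 1.** Code of a process with input $v$. The instruction "start a pass at $y$" means $x:=y;\ c:=0;\ z:=-\infty$.

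```
 1  start a pass at (0,...,0)
 2  repeat
 3      if T.pos ≥ x then                          // abort the pass
 4          v := T.val;  start a pass at T.pos ⊕ 0
 5      if T.val ≠ v then T.old := T.pos
 6      T.pos := x;  T.val := v                    // stamp the token
 7      c := c + 1;  z := max(z, T.old)
 8      if c ≤ m then
 9          T := O_i.swap(T);  i := (i mod m) + 1
10      else                                       // the pass is complete
11          j := the largest order permitted by (x, z)
12          if j = k + 1 then decide v and stop
13          start a pass at x ⊕ j
```

A *pass* has a fixed position $x$ and a fixed value $v$. It tries to put the *stamp* $(x,v)$ on $m+1$ tokens, and it keeps the last of them in $T$. If it meets a token that is already at $x$ or beyond, the process adopts the value of that token and starts again just after the token's position.

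**Theorem 1.** *If $n\le k(m+1)$, then Algorithm 1 is an anonymous obstruction-free $k$-set agreement algorithm from $m$ swap objects. From every reachable configuration, a process running alone decides after at most $m+m(k+1)(k+2)/2$ swaps.*

For $m=\lceil n/k\rceil-1$ we have $km<n$, so a solo run has $O(nk)$ steps. Together with the lower bound of [15], this determines the space complexity.

**Theorem 2.** *For all $n>k\ge1$, exactly $\lceil n/k\rceil-1$ swap objects are necessary and sufficient for obstruction-free $k$-set agreement. The same holds for repeated $k$-set agreement, and for anonymous processes.*

## 4 A characterization for unanimous tasks

Theorem 2 extends to a class of tasks for which the number of objects can be read off the specification.

A *colorless task* consists of a family $I$ of allowed sets of inputs and, for every $\sigma\in I$, a family $\Delta(\sigma)$ of allowed sets of outputs. The family $I$ is closed under nonempty subsets, every $\Delta(\sigma)$ is closed under subsets, and $\tau\subseteq\sigma$ implies $\Delta(\tau)\subseteq\Delta(\sigma)$. An algorithm solves the task if, whenever the inputs of the $n$ processes form a set $\sigma\in I$, the set of decided values belongs to $\Delta(\sigma)$.

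**Definition 5.** A colorless task is *unanimous* if, for every input value $v$, there is an output value $\delta(v)$ with $\Delta(\{v\})=\{\emptyset,\{\delta(v)\}\}$. The *width* of the task is the largest $\kappa\le n$ such that
$$\{\delta(v):v\in\sigma\}\in\Delta(\sigma)\qquad\text{for all }\sigma\in I\text{ with }|\sigma|\le\kappa .$$

The width is at least $1$. For instance, $k$-set agreement is unanimous and has width $k$.

**Theorem 3.** *A unanimous task of width $\kappa$ has a solo-terminating algorithm for $n$ processes from $m$ swap objects if and only if $n\le\kappa(m+1)$. In that case it has an anonymous obstruction-free one.*

## 5 A lower bound for historyless objects

The argument behind the lower bound for swap objects fails once an object can be read without being overwritten. A weaker bound still holds.

**Theorem 4.** *If a solo-terminating $k$-set agreement algorithm for $n>k$ processes uses $m$ historyless objects, then*
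$$n<(k+1)\big((m+1)^2+1\big).$$

So the number of historyless objects needed for $k$-set agreement lies between $\Omega(\sqrt{n/k})$ and $\lceil n/k\rceil-1$. In particular, it is bounded if and only if $n/k$ is bounded. For $k=1$, Theorem 4 gives the order of magnitude proved in [12].

## 6 Examples

### 6.1 Four processes and one object

The smallest case left open by the bounds of [15] is $n=4$ and $k=2$. Algorithm 1 then uses one object, there are five tokens, and a pass has one swap.

A process $p$ with input $a$, running alone from the start, completes passes at $(0,0,0)$, $(0,1,0)$ and $(1,0,0)$, and decides $a$. Now let two processes $q$ and $q'$ have input $b$. Process $q$ makes one swap, which removes the last trace of $a$ from the object, and pauses. Then $q'$ runs alone and decides $b$.

To hide $a$ in this way, process $q$ had to take a token stamped with $a$, and it has adopted $a$. Each of the two decided values accounts for two tokens. Section 7 shows that in every execution a third value would need a sixth token.

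### 6.2 Swap objects and registers

Repeated $k$-set agreement needs $n-k+1$ registers [9, Theorem 2]. For even $n$ and $k=n/2$ this is $n/2+1$ registers, while one swap object suffices by Theorem 2.

### 6.3 Approximate agreement

In $\varepsilon$-approximate agreement the inputs are $0$ or $1$. The outputs must lie between the least and the greatest input, and within $\varepsilon$ of each other. For $\varepsilon<1$ the task is unanimous and has width $1$. By Theorem 3 it needs exactly $n-1$ swap objects, as many as consensus.

## 7 Proof of the bound for swap objects

Fix an execution of Algorithm 1. Line 9 exchanges the token of a process with the token of an object, and lines 5 and 6 modify a token in place. We can therefore follow each of the $n+m$ tokens through the execution, even when several have the same contents. A process that decides or pauses keeps its token.

#### Part 1: Tokens and quorums

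The *quorum* of a complete pass is the set of tokens that it stamps.

**Lemma 1.** *The following properties hold.*

1. *The successive stamps of a token have strictly increasing positions.*
2. *The field $\mathit{old}$ of a token is the position of its latest stamp whose value differs from its current $\mathit{val}$, or $-\infty$ if there is no such stamp.*
3. *Every quorum has $m+1$ tokens.*
4. *Suppose a complete pass has position $x$ and value $u$, and ends with $z$. Then no token of its quorum receives, at any time, a stamp $(y,w)$ with $w\ne u$ and $z<y\le x$.*

*Proof.* Lines 3 and 4 ensure that $T.\mathit{pos}<x$ when line 6 is reached. This gives (1). Property (2) follows from line 5 by induction on the number of stamps.

A complete pass makes $m+1$ stamps at the same position. By (1) they are on different tokens, which gives (3).

For (4), property (1) shows that the stamp $(y,w)$ would precede the stamp $(x,u)$ on that token. By (2), the field $\mathit{old}$ is at least $y$ just after the stamp $(x,u)$. Line 7 then gives $z\ge y$, a contradiction. ∎

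#### Part 2: Validity and agreement

We first trace a decided value back to the start of the race.

**Definition 6.** A *trail* of a value $v$ is a sequence $\mathbf 0=x^0<x^1<\dots<x^\ell=\top$ with the following property. For every $h<\ell$ there are an order $j$ with $x^{h+1}=x^h\oplus j$ and a pass with position $x^h$ and value $v$. If $j\ge1$, this pass is complete and ends with a $z$ such that $(x^h,z)$ permits $j$.

**Lemma 2.** *Every decided value is an input and has a trail.*

*Proof.* We assign a parent to every pass that is not started in line 1.

If the pass is started in line 4, its parent is the pass that made the latest stamp on $T$. There is such a stamp because $T.\mathit{pos}\ge x>-\infty$. The two positions differ by a jump of order $0$.

If the pass is started in line 13, its parent is the pass just completed. The two positions differ by a permitted jump.

In both cases the parent started earlier and has the same value. Starting from a pass that decides $v$, we follow parents until we reach a pass started in line 1. That pass has position $\mathbf 0$, and its value $v$ is an input. The positions of these passes, followed by $\top$, form a trail. ∎

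Fix one trail for every decided value. We say that a value *crosses* a block $B$ if its trail contains both $\mathit{first}(B)$ and $\mathit{next}(B)$. Every decided value crosses the $(k+1)$-block.

**Lemma 3.** *Let $j\ge1$, and let $v$ cross a $j$-block $B$. Let $x$ be the last position of its trail in $B$, and let $x\in B_t$. Then the trail leaves $x$ by a jump of order exactly $j$, and $v$ crosses each of $B_0,\dots,B_{t-1}$.*

*Proof.* The element of the trail after $x$ is $\mathit{next}(B)=x\oplus j$. Different orders lead to different elements, so the order is $j$.

The jumps of the trail between $\mathit{first}(B)$ and $x$ stay in $B$, so they have order less than $j$. A jump of order less than $j-1$ stays in the same sub-block. A jump of order $j-1$ leads from $B_{t'}$ to $\mathit{first}(B_{t'+1})=\mathit{next}(B_{t'})$. Hence the trail contains $\mathit{first}(B_0),\dots,\mathit{first}(B_t)$. ∎

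The next lemma is the main step of the proof.

**Lemma 4.** *Let $B$ be a $j$-block, and let $V$ be a set of at most $j$ decided values that cross $B$. Then there are complete passes $\pi_v$, for $v\in V$, such that $\pi_v$ has value $v$ and a position in $B$, and their quorums are pairwise disjoint.*

*Proof.* We use induction on $j$. There is nothing to prove if $V$ is empty, so assume $j\ge1$.

For $v\in V$, let $x^v$ be the last position of its trail in $B$, and let $x^v\in B_{t_v}$. By Lemma 3 and Definition 6, there is a complete pass $\rho_v$ with position $x^v$ and value $v$, ending with some $z_v$, such that $(x^v,z_v)$ permits order $j$. If $V$ has one element, we take this pass.

Otherwise $j\ge2$. By Definition 4, every $v\in V$ satisfies
$$t_v\ge1\qquad\text{and}\qquad z_v<\mathit{first}(B_{t_v-1}).$$
Choose $u\in V$ with the least $t_u$, and put $B'=B_{t_u-1}$. By Lemma 3 and the choice of $u$, every value in $V$ crosses $B'$.

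We apply the induction hypothesis to the $(j-1)$-block $B'$ and the set $V\setminus\{u\}$. It gives passes $\pi_w$, for $w\in V\setminus\{u\}$, with positions in $B'$ and pairwise disjoint quorums. We put $\pi_u=\rho_u$.

Every token in the quorum of $\pi_w$, for $w\neq u$, receives a stamp $(y,w)$ with $y\in B'$. Such a position satisfies $z_u<y<x^u$. By Lemma 1(4), this token is not in the quorum of $\pi_u$. ∎

**Lemma 5.** *If $n\le k(m+1)$, then at most $k$ values are decided.*

*Proof.* Suppose $k+1$ values are decided. Lemma 4, applied to the $(k+1)$-block, gives $k+1$ pairwise disjoint quorums. By Lemma 1(3) we get $(k+1)(m+1)\le n+m$. This means $n\ge k(m+1)+1$. ∎

#### Part 3: Termination

**Lemma 6.** *From every reachable configuration, a process running alone decides after at most $m+m(k+1)(k+2)/2$ swaps.*

*Proof.* Number the swaps of the solo run $1,2,\dots$. A pass makes at most $m$ swaps, and the successive passes of a process have strictly increasing positions.

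For $h>m$, swap $h$ returns the token deposited by swap $h-m$. These two swaps belong to different passes, so the position of the token is less than the current $x$. Hence no swap after the $m$-th causes an abort.

Suppose the process has not decided after $m$ swaps, and let $\pi$ be the pass that makes swap $m+1$. This pass starts during the solo run and is not aborted. Let $y$ be its position. Its quorum consists of all the $m+1$ tokens held by the process and the objects. After $\pi$, these tokens all have the same $\mathit{val}$, and they have $\mathit{old}<y$. These two fields do not change any more. So every later pass is complete and ends with $z<y$.

We claim that if $\pi$, or a later pass, ends with a jump of order $j\le k$, then one of the next $j+1$ passes ends with a jump of order greater than $j$. Here a decision counts as a jump of order $k+1$.

Let $b$ be the position reached by the jump of order $j$. Then $b>y$, and the coordinates of $b$ with index less than $j$ are zero. Let $j_1,j_2,\dots\ge1$ be the orders of the following jumps. Suppose that $j_1<\dots<j_t\le j$. After these $t$ jumps the position is $b\oplus j_t$. Its coordinate of index $j_t$ is positive, and decreasing this coordinate by one gives $b$. The pass at this position ends with $z<y<b$, so order $j_t+1$ is permitted. Thus $j_{t+1}>j_t$. The orders increase strictly until they exceed $j$, which proves the claim.

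The pass $\pi$ ends with a jump of order at least $1$. By the claim, the process decides within
$$1+\sum_{j=1}^{k}(j+1)=\frac{(k+1)(k+2)}2$$
passes, counting from $\pi$. Each has $m$ swaps, and at most $m$ swaps precede $\pi$. ∎

Lemmas 2, 5 and 6 prove Theorem 1.

#### Part 4: Repeated set agreement

*Proof of Theorem 2.* For $m=\lceil n/k\rceil-1$ we have $m\geq 1$ and $n\le k(m+1)$, so Theorem 1 gives the upper bound for one instance. The lower bound is [15, Theorem 10], and we prove a more general form in the next section. It applies to the repeated problem as well.

For the repeated problem, let a token carry one triple for each instance, all but finitely many of them blank. A process keeps $T$ and $i$ from one proposal to the next. In its $h$-th proposal it runs Algorithm 1 on the $h$-th triple of every token, and leaves the other triples unchanged.

There are still $n+m$ tokens, and their $h$-th triples are modified only by stamps of instance $h$. Parts 1 and 2 use nothing else about how tokens move, so they apply to each instance. The proof of Lemma 6 makes no assumption on the contents of the tokens at the start of the solo run, so it applies too. ∎

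## 8 Proof of the characterization for unanimous tasks

#### Part 1: Sufficiency

Suppose $n\le\kappa(m+1)$. If $\kappa=n$, every process outputs $\delta$ of its own input, and no object is needed. Otherwise $m\ge1$. The processes run Algorithm 1 with $k=\kappa$, and a process that obtains $v$ outputs $\delta(v)$.

In both cases the set of outputs is $\{\delta(v):v\in\tau\}$, where $\tau$ is a set of at most $\kappa$ inputs. If $\tau$ is nonempty, this set belongs to $\Delta(\tau)$ by Definition 5. It therefore belongs to $\Delta(\sigma)$, where $\sigma$ is the set of all inputs.

#### Part 2: Necessity

Fix a solo-terminating algorithm for the task from $m$ swap objects. The next lemma is the overwriting argument of Ovens [15].

**Lemma 7.** *Let $C$ be a configuration in which a set $G$ of $m+1$ processes are in their initial states with input $v$. There is an execution from $C$, with steps of $G$ only, in which $\delta(v)$ is decided.*

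*Proof.* We first build an execution from the initial configuration in which all $n$ inputs are $v$. We maintain a set $A$ of objects, initially empty, and take the processes of $G$ one at a time.

For the current process, choose a solo run in which it decides. If this run accesses only objects in $A$, we execute it and stop. Otherwise we execute it up to and including its first swap on an object outside $A$. We then add this object to $A$, abandon the process, and take the next one.

At most $m$ processes are abandoned, so the construction stops with a decision. This decision is $\delta(v)$ because all inputs are $v$.

Now perform the same swaps from $C$. By induction, the objects in the current set $A$ have the same values in both executions. So every process receives the same responses in both, except possibly in the last step of an abandoned process. The final process again decides $\delta(v)$. ∎

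Suppose $n>\kappa(m+1)$. Then $\kappa<n$, so there is a set $\sigma=\{v_0,\dots,v_\kappa\}\in I$ such that $\{\delta(v_0),\dots,\delta(v_\kappa)\}\notin\Delta(\sigma)$. Take disjoint groups $G_1,\dots,G_\kappa$ of $m+1$ processes each, and give the input $v_h$ to $G_h$. At least one process remains. We give the input $v_0$ to all remaining processes.

First, one of the remaining processes runs alone until it decides. The same run is possible when all inputs are $v_0$, so it decides $\delta(v_0)$. We then apply Lemma 7 to $G_1,\dots,G_\kappa$ in turn. All of $\delta(v_0),\dots,\delta(v_\kappa)$ are decided, a contradiction. This proves Theorem 3.

## 9 Proof of the lower bound for historyless objects

Let $\mathcal A$ be a solo-terminating $k$-set agreement algorithm for $n$ processes from $m$ historyless objects. Put $s=k+1$, and suppose that
$$n\ge s\big((m+1)^2+1\big).$$
We construct a wait-free $k$-set agreement algorithm for $s$ *simulators*, numbered $1,\dots,s$, that share a snapshot object. This contradicts Facts 1 and 2.

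#### Part 1: Claiming items

A *pool* is a linearly ordered set of items. It can grow, but only finitely often, and its current contents are visible in every scan. Simulators take items from a pool with the following procedure, which uses the rank rule of [3].

Every call of the procedure has its own *cell*, initially empty, in the snapshot component of the caller. An item is *free* for a call if it is in the pool and is not in the cell of another call. A call by simulator $i$ repeats the following.

1. Scan. If the cell contains an item that is free, return this item and never change the cell again.
2. Otherwise, write the $i$-th smallest free item in the cell.

**Lemma 8.** *Suppose that at most $c$ calls are made on a pool, and that the pool has at least $c+s-1$ items whenever a call starts. Then different calls return different items, and no call takes infinitely many steps.*

*Proof.* Other calls occupy at most $c-1$ items. So at least $s$ items are always free, and the procedure is well defined.

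Suppose two calls return the same item. Each wrote it before its last scan and did not change its cell afterwards. The later of the two scans therefore shows that the item is not free, a contradiction.

Suppose some calls loop forever. They belong to different simulators. From some moment on, the pool does not change, no call starts, and only the looping calls change their cells. Let $u_1<u_2<\cdots$ be the items that are not in the cells of the non-looping calls.

Eventually the cell of each looping call always holds an item chosen from a scan after this moment. The item chosen by simulator $i$ is the $i$-th smallest element of a subset of $\{u_1,u_2,\dots\}$, so it is at least $u_i$.

Let $i$ be the least index of a looping simulator. From then on, $u_1,\dots,u_i$ are free for its call. Unless it returns first, it writes $u_i$ and returns after its next scan. This is a contradiction. ∎

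#### Part 2: The simulation

We use $m+1$ pools. The pool of *names* is fixed and consists of the $n$ processes of $\mathcal A$. In addition, every object $O$ has a pool of *records*, initially empty. A record $(p,\mathit{op})$ says that the simulated process $p$ is poised to apply the nontrivial operation $\mathit{op}$ to $O$. Simulators publish records in their snapshot components, and records are ordered by $p$. A record stays in its pool even after it has been claimed.

Put $\mu=s(m+1)$. An object is *open* in a scan if its pool has at least $\mu$ records. Every simulator keeps a private copy $M$ of the values of the $m$ objects.

**Algorithm 2.** Code of a simulator with input $v$.

```
 1  repeat
 2      scan;  R := the set of open objects
 3      if this is the first iteration, or R has changed, then    // new phase
 4          for each O in R: claim a record (p, op) from the pool of O,
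                             and set M[O] to the value stored by op
 5          for each O not in R: set M[O] to the initial value of O
 6      claim a name p
 7      simulate p alone on M, from its initial state with input v, until it
            decides or is poised to apply a nontrivial operation op
            to an object O not in R
 8      if p has decided then output its decision and stop
 9      publish (p, op) in the pool of O
```

In line 7 the simulator chooses, by some fixed rule, a finite solo run from $M$ in which $p$ decides. It cuts this run just before the first nontrivial operation outside $R$, if there is one. We show below that such a run exists. A *phase* consists of the consecutive iterations of one simulator that have the same set $R$.

**Lemma 9.** *At most $m(\mu+s-1)$ records are published, and every pool satisfies the hypotheses of Lemma 8.*

*Proof.* A simulator publishes a record for $O$ only after a scan in which $O$ was not open. So after some simulator publishes the $\mu$-th record for $O$, each of the other $s-1$ simulators adds at most one. This gives the first statement.

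Between two calls on the pool of names, a simulator publishes a record. So there are at most $c=m(\mu+s-1)+s$ such calls, and
$$c+s-1=s\big((m+1)^2+1\big)-m-1\le n .$$

The set $R$ of a simulator grows strictly from one phase to the next, so it is nonempty in at most $m$ phases. Hence at most $sm$ calls are made on the pool of an object $O$. They start when $O$ is open, so the pool then has at least $\mu\geq sm+s-1$ records. ∎

These counts hold in every prefix of the simulation, so every step of every call is well defined.

#### Part 3: The simulated execution

Consider any moment of the simulation, and the phases that have completed lines 4 and 5 by then. Write $R_\varphi$ for the set of such a phase $\varphi$. Let $\alpha_\varphi$ be the following sequence of steps. First, each process whose record was claimed in $\varphi$ applies its pending operation. Then come the runs simulated so far in line 7 during $\varphi$, in their order.

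Give every claimed name the input of the simulator that claimed it. Give every other process the input of some simulator that has taken a step.

**Lemma 10.** *Order the phases by nondecreasing size of $R_\varphi$, breaking ties arbitrarily. The concatenation of the sequences $\alpha_\varphi$ in this order is an execution of $\mathcal A$. At the end of $\alpha_\varphi$, the objects have the latest values of $M$ in phase $\varphi$.*

*Proof.* Scans are atomic and pools only grow, so the sets $R_\varphi$ form a chain under inclusion. We use induction along the chosen order. Consider a phase $\varphi$.

Every earlier phase $\psi$ has $R_\psi\subseteq R_\varphi$ and changes only objects in $R_\psi$. So the objects outside $R_\varphi$ have their initial values when $\alpha_\varphi$ starts.

Let $(p,\mathit{op})$ be the record claimed in $\varphi$ for an object $O\in R_\varphi$. It was published in a phase $\psi$ with $O\notin R_\psi$. Since the sets form a chain, we have $R_\psi\subsetneq R_\varphi$, and $\psi$ comes earlier. By Lemma 8, a name is claimed at most once and a record is claimed at most once. So $p$ has taken no step since its run in $\alpha_\psi$, and it is still poised to apply $\mathit{op}$.

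The first part of $\alpha_\varphi$ can therefore be executed. The objects are historyless, so afterwards they have exactly the values assigned to $M$ in lines 4 and 5. The responses to these operations do not matter, because the processes that apply them take no further steps.

The remaining steps of $\alpha_\varphi$ are solo runs of processes that have taken no earlier step. They were computed from these same values, so they can be executed as well, and they update the objects as they updated $M$. ∎

*Proof of Theorem 4.* Suppose a simulator reaches line 7 in phase $\varphi$ with a name $p$. Apply Lemma 10 at this moment, and cut the execution at the end of $\alpha_\varphi$. We obtain a reachable configuration of $\mathcal A$ in which the objects have the values $M$, and $p$ is in its initial state with input $v$. Since $\mathcal A$ is solo-terminating, the run required in line 7 exists.

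By Lemmas 8 and 9, a simulator makes a bounded number of iterations, and each of its calls returns. So every simulator that keeps taking steps produces an output.

By Lemma 10, all outputs are decided in a single execution of $\mathcal A$. All inputs of that execution are inputs of simulators that have taken a step. Hence there are at most $k$ different outputs, and each is the input of such a simulator. This contradicts Facts 1 and 2. ∎

## 10 Conclusions

We have determined the number of swap objects needed for obstruction-free $k$-set agreement, for its repeated version, and for all unanimous colorless tasks. In each case the answer comes from one threshold: $m$ swap objects provide quorums of $m+1$ among $n+m$ tokens.

Several questions remain. Algorithm 1 stores unbounded counters, and we do not know whether the same number of bounded objects suffices. We also have not shown that this number suffices for randomized wait-free algorithms against an adaptive scheduler. For general historyless objects, a quadratic gap remains between Theorems 2 and 4.

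Finally, our algorithm does not carry over to registers, because a write destroys the token that it replaces. The conjecture of [11], that $k$-set agreement needs $n-k+1$ registers, is not settled here. Theorem 2 shows that a proof of it cannot apply to all historyless objects.
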